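\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\GG{{\mathbf G}}
\def\dd{\;{\rm d}}
\DeclareMathOperator{\view}{view}
\begin{document}
\title{Graphonings and random roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Frenkel defined a notion of convergence for graphs of arbitrary density,
whose two extreme cases are dense graph convergence and Benjamini-Schramm convergence.
He proposed graphonings, a common generalization of graphons and graphings, as its limit objects,
constructed them for several special sequences, and left their existence in general open.
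We prove that every convergent sequence has a limit graphoning,
which can moreover be chosen on a standard Borel space.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Graph limits are best understood at the two ends of the density scale.
A convergent sequence of dense graphs is represented by a graphon~\cite{bib-borgs08+,bib-lovasz06+}, and
a Benjamini-Schramm convergent sequence of bounded degree graphs is represented
by a graphing~\cite{bib-aldous07+,bib-benjamini01+,bib-elek07};
the monograph~\cite{bib-lovasz-book} covers both theories.
Several frameworks contain the two as special cases,
among them first order convergence~\cite{bib-folim} and action convergence~\cite{bib-backhausz22+}.
This paper concerns the framework of Frenkel~\cite{bib-frenkel18},
in which homomorphisms are counted relative to a bound on the degrees that may grow at any rate.

An {\em admissible pair} $(G,d)$ consists of a finite non-empty graph $G$ and a real $d\ge 1$ such that
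all degrees of $G$ are at most $d$.
The {\em density} of a connected $k$-vertex graph $F$ in $(G,d)$ is
$$t(F,G,d)=\frac{\hom(F,G)}{|V(G)|\,d^{k-1}}\in [0,1]\;\mbox{.}$$
A sequence $(G_n,d_n)_{n\in\NN}$ of admissible pairs is {\em convergent}
if $t(F,G_n,d_n)$ converges for every connected $F$.
The choice $d_n=|V(G_n)|$ gives dense graph convergence, and
a constant $d_n$ gives Benjamini-Schramm convergence.

A {\em graphoning} $\GG=(X,\lambda,\mu,W)$ consists of a measurable space $X$,
a probability measure $\lambda$ on $X$, another measure $\mu$ on $X$, which need not be $\sigma$-finite, and
a symmetric measurable function $W:X^2\to [0,1]$ such that
the following holds for all measurable sets $A,B\subseteq X$:
\begin{itemize}
\item the function $\deg_A(x)=\int_A W(x,y)\dd\mu(y)$ is measurable and at most one, and
\item $\int_A\deg_B\dd\lambda=\int_B\deg_A\dd\lambda$.
\end{itemize}
Graphons are the graphonings with $\mu=\lambda$, and
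a graphing with maximum degree $d$ is a graphoning where $\mu$ is the counting measure divided by $d$.
If the vertices of a connected graph $F$ are numbered $1,\ldots,k$ so that every $j>1$ has a neighbor smaller than $j$, then
\begin{equation}
t(F,\GG)=\int\cdots\int\prod_{ab\in E(F)}W(x_a,x_b)\dd\mu(x_k)\cdots\dd\mu(x_2)\dd\lambda(x_1)\;\mbox{.}
\label{eq-density}
\end{equation}
The graphoning $\GG$ is a {\em limit} of $(G_n,d_n)_{n\in\NN}$
if $t(F,G_n,d_n)$ tends to $t(F,\GG)$ for every connected $F$.
(We will verify this for every numbering allowed in (\ref{eq-density}).)

Frenkel~\cite{bib-frenkel18} constructed limit graphonings for hypercubes, for projective planes and,
more generally, for a wide class of regular sequences of large essential girth,
i.e., sequences where cycles have vanishing density.
For arbitrary convergent sequences of large essential girth,
he obtained weaker limit objects, namely reversible sub-Markov kernels.
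The following was left open, even for such sequences.

\begin{problem}
\label{prob-1}
Does every convergent sequence of admissible pairs have a limit graphoning?
\end{problem}

We are not aware of later progress on Problem~\ref{prob-1}.
Densities of cycles with respect to reversible kernels were studied in~\cite{bib-kunszenti24+}
under regularity assumptions on the kernel.
For first order convergence, the corresponding limit objects, called modelings, need not exist~\cite{bib-folim},
although they do for monadically stable classes~\cite{bib-braunfeld25+}.
We show that no restriction on the sequence is needed in Problem~\ref{prob-1}.

\begin{theorem}
\label{thm-main}
Every convergent sequence $(G_n,d_n)_{n\in\NN}$ of admissible pairs has a limit graphoning $(X,\lambda,\mu,W)$ such that
$X$ is a standard Borel space and $\mu$ vanishes on single points.
If $t(C_4,G_n,d_n)$ tends to zero, then $W$ can be chosen to be $\{0,1\}$-valued.
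\end{theorem}

If $d_n$ tends to infinity, then the same graphoning also represents the densities of injective homomorphisms:
there are only $O(|V(G_n)|d_n^{k-2})$ non-injective homomorphisms from $F$ to $G_n$, and
tuples with a repeated entry do not contribute to (\ref{eq-density}).
We do not address whether $\mu$ can be chosen to be a Hausdorff measure, as it is in Frenkel's examples.

One step of the proof uses an idea of Christofides and Kr\'al'~\cite{bib-christofides16+},
who showed that a first order limit rooted at a random vertex is almost surely a limit of rooted finite graphs.
Their key step replaces a density in a rooted graph by a frequency in a large random sample.
In their example of an exceptional root, a countable null set of vertices serves as a system of coordinates for the other vertices.
We also use such frequencies, and our construction resembles this example.
A point of our limit is a random root, described by its adjacencies to a countable sample, and
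the measure $\mu$ is recovered from frequencies within the sample.
These frequencies are determined by the sample alone, which is what allows a single measure to serve uncountably many points.

Several other ingredients are borrowed.
Randomly labelled rooted graphs are the points of Bernoulli graphings~\cite{bib-lovasz-book}, and
keeping each vertex with a small probability is the basis of sampling convergence~\cite{bib-borgs19+}.
Lemma~\ref{lm-edge} adapts a standard argument from the theory of exchangeable arrays~\cite{bib-aldous81,bib-kallenberg05}.
The edges that lie in no cycles are represented by a continuous analogue of polarity graphs~\cite{bib-erdos66+}.

We study the sample in Section~\ref{sec-sample} and
extract edge weights and measures from it in Section~\ref{sec-weights}.
Theorem~\ref{thm-main} is proved in Section~\ref{sec-limit}.

\section{Notation}
\label{sec-notation}

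We write $\NN$ for the set of positive integers and $[k]$ for $\{1,\ldots,k\}$, and
we refer to~\cite{bib-kechris95} for basic facts on Borel sets and measures.
If $\rho$ is a measure, then $\rho|_B$ is its restriction to a set $B$ and $f\rho$ is the measure with density $f$ with respect to $\rho$.
The sum of an arbitrary, possibly uncountable, family of measures is a measure, and
the integral of a non-negative function with respect to the sum is the sum of the integrals.

Let $I=\ZZ\setminus\{0\}$.
A {\em label} is a pair formed by an element of $I$, its {\em layer}, and an element of $\{0,1\}^\NN$, its {\em tag}.
A {\em layered graph} is a connected rooted graph such that
every vertex other than the root has a label and every vertex has finitely many neighbors in each layer.
Isomorphic layered graphs are identified, and the set of neighbors of $v$ in the layer $i$ is denoted by $N_i(v)$.
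Let $H$ be a layered graph, $v$ its vertex and $J\subseteq I$.
We write $H[J,v]$ for the component of $v$ in the subgraph induced by $v$ and the layers from $J$;
this component is rooted at $v$ and the label of $v$ is erased.
If $v$ is the root of $H$, we write just $H[J]$.
The {\em view} from $v$ is $\view(v)=H[\NN,v]$.

For $k\ge 0$, the {\em $k$-truncation} of $H$ is the ball of radius $k$ around the root in $H[\{i\in I:|i|\le k\}]$,
with each tag cut to its first $k$ bits.
It is a finite graph.
A {\em cylinder} is the set of all layered graphs with a given $k$-truncation.
Any two cylinders are disjoint or nested, the whole space is a cylinder, and
the countably many cylinders generate a Polish topology.
Let $\Omega$ be the closed subspace formed by the layered graphs that use positive layers only.

A layered graph is {\em proper} if no label occurs in it twice.
We identify the non-root vertices of a proper graph with their labels.
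They can be enumerated by Borel functions:
order them by the first truncation that they appear in and break ties lexicographically.
In particular, quantifying over vertices preserves Borel measurability.
For $x\in\Omega$, let $L(x)$ be the set of labels of the neighbors of the root.
The {\em branches} of a proper $x\in\Omega$ are the components obtained by deleting the root;
a branch is a graph whose vertices are labels.
For a branch $C$ and its vertex $z$, let $\Omega_C$ be the set of all proper $y\in\Omega$ that have $C$ as a branch, and
let $\Omega_{C,z}=\{y\in\Omega_C:z\in L(y)\}$.
Let $S$ be the set of pairs of proper graphs from $\Omega$ that have a common branch, and let $S_x=\{y:(x,y)\in S\}$.
The set $S$ is symmetric and Borel.

Finally, for a vertex $v$ of a layered graph, we define a finite measure on $\Omega$ by
\begin{equation}
m_v=\lim_{N\to\infty}\frac{1}{N}\sum_{i=1}^N\;\sum_{w\in N_i(v)}\delta_{\view(w)}
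\label{eq-frequency}
\end{equation}
if the weak limit exists, and we set $m_v=0$ otherwise.
If $v$ is the root or lies in a negative layer, then $m_v$ is a Borel function of $x=\view(v)$, and we denote it by $\kappa_x$.
If $v$ is a vertex of a branch $C$, then $m_v$ is determined by $C$ and $v$, again in a Borel way.

\section{Sampling around a random root}
\label{sec-sample}

Fix a convergent sequence $(G_n,d_n)_{n\in\NN}$ for the rest of the paper.
We {\em sample} each pair $(a,i)\in V(G_n)\times I$ independently with probability $1/d_n$.
A sampled pair $(a,i)$ is placed in the layer $i$ and receives an independent uniformly random tag.
Two sampled pairs $(a,i)$ and $(b,j)$ are adjacent if $ab$ is an edge of $G_n$.
For a vertex $a$ of $G_n$, add a root adjacent to all sampled pairs $(b,j)$ such that $ab$ is an edge of $G_n$, and
let $\Gamma_n(a)$ be the component of the root.
Set $x_n(a)=\Gamma_n(a)[\NN]$, and
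note that $x_n(a)$ is also the view from any sampled pair $(a,i)$ with $i<0$.
Let $\Gamma_n$ be $\Gamma_n(a)$ for a uniformly random vertex $a$.

The size of the $k$-truncation of $\Gamma_n$ is stochastically dominated by the total size of the generations $0,\ldots,k$
of a branching process with binomial offspring of mean at most $2k$.
Hence, each of its moments is bounded independently of $n$, and the distributions of $\Gamma_n$ are tight.
Since the densities converge, we are free to pass to a subsequence and
to assume that $\Gamma_n$ converges in distribution to a random layered graph $\Gamma$.
The sizes of the truncations of $\Gamma$ have finite moments, and
\begin{equation}
\lim_{n\to\infty}\EE\,g(\Gamma_n)=\EE\,g(\Gamma)
\label{eq-limit}
\end{equation}
whenever $g$ depends on a single truncation and is bounded by a polynomial in its size.
We write $o$ for the root of $\Gamma$ and $\lambda_0$ for the distribution of $\view(o)$.

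Let $F$ be a connected graph with the vertex set $[k]$.
Distinguish one of its vertices and assign distinct negative layers to the others.
A {\em copy} of $F$ is a homomorphism $\varphi:F\to\Gamma$ that maps the distinguished vertex to $o$ and
every other vertex to its layer.
We define measures $\eta^F$ on $\Omega^k$ and $\pi$ on $\Omega^2$ by
$$\eta^F=\EE\sum_{\varphi}\delta_{(\view(\varphi(1)),\ldots,\view(\varphi(k)))}\qquad\mbox{and}\qquad
  \pi=\EE\sum_{w}\delta_{(\view(o),\view(w))}\;\mbox{.}$$
The first sum is over the copies of $F$.
The second is over the vertices $w$ of the layer $-1$ that are adjacent to a non-root vertex of $\view(o)$;
if $\Gamma$ is proper, these are exactly the vertices $w$ of this layer with $(\view(o),\view(w))\in S$.
We write $\eta$ for $\eta^{K_2}$.
The first lemma collects what $\Gamma$ inherits from the finite graphs.

\begin{lemma}
\label{lm-basic}
The following holds.
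\begin{enumerate}
\item[(a)] The graph $\Gamma$ is almost surely proper.
\item[(b)] If $\sigma:I\to I$ is injective,
           then $\Gamma[\sigma(I)]$ with each layer $\sigma(i)$ renamed to $i$ has the same distribution as $\Gamma$.
\item[(c)] The measure $\eta^F$ depends neither on the distinguished vertex nor on the assigned layers, and
           its total mass is $\lim_{n\to\infty}t(F,G_n,d_n)$.
\item[(d)] The measure $\eta$ is symmetric and its marginals are at most $\lambda_0$.
\item[(e)] The measure $\pi$ is symmetric and $\sigma$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that the tags of two vertices appearing in the $k$-truncation of $\Gamma_n$ agree in their first $\ell$ bits
is at most $c_k2^{-\ell}$, where $c_k$ does not depend on $n$.
This bound passes to $\Gamma$ and gives (a).
The statement (b) holds for each $\Gamma_n$ and the operation in it is continuous.

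Let $B$ be a product of $k$ cylinders.
The $k-1$ pairs that turn a homomorphism $\psi:F\to G_n$ into a copy are sampled with probability $d_n^{1-k}$,
independently of the positive layers.
So, (\ref{eq-limit}) yields
$$\eta^F(B)=\lim_{n\to\infty}\frac{1}{|V(G_n)|\,d_n^{k-1}}\sum_{\psi:F\to G_n}
            \PP\bigl[(x_n(\psi(1)),\ldots,x_n(\psi(k)))\in B\bigr]\;\mbox{.}$$
Finite measures on $\Omega^k$ are determined by their values on such sets $B$, and (c) follows.
For $F=K_2$, the right side is symmetric in the two coordinates.
Since the degrees of $G_n$ are at most $d_n$, it also shows that $\eta(A\times\Omega)\le\lambda_0(A)$ for every cylinder $A$.
The inequality extends to open sets, which are disjoint unions of cylinders, and then to all Borel sets.
This proves (d).

Define $\pi_k$ in the same way as $\pi$, but sum only over those $w$ that are joined to $o$
by a path with at least one and at most $k$ inner vertices, all in the layers from $[k]$.
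For a product $B$ of two cylinders, (\ref{eq-limit}) yields
$$\pi_k(B)=\lim_{n\to\infty}\frac{1}{|V(G_n)|\,d_n}\sum_{a,b\in V(G_n)}
           \PP\bigl[Q_k(a,b)\mbox{ and }(x_n(a),x_n(b))\in B\bigr]\;\mbox{,}$$
where $Q_k(a,b)$ is the event that some path of at most $k$ sampled pairs in the layers from $[k]$
starts in a pair given by a neighbor of $a$ and ends in a pair given by a neighbor of $b$.
This event is symmetric in $a$ and $b$.
So, each $\pi_k$ is symmetric, and hence so is their increasing limit $\pi$.
Finally, $\pi$ is concentrated on $S$, and $S$ is covered by the sets of pairs $(x,y)\in S$ such that
$L(y)$ contains a vertex of $x$ that appears in the $k$-truncation of $x$.
By (a), the measure of the $k$-th of these sets is at most the expected size of the $(k+1)$-truncation of $\Gamma$.
\end{proof}

The next lemma says that the average over the positive layers predicts what happens in a layer that has not been revealed.

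\begin{lemma}
\label{lm-average}
Let $J\subseteq I$ be finite.
Suppose that $Y_i$, $i\in I\setminus J$, are integrable random variables such that
$Y_i$ is obtained by applying the same Borel function to $\Gamma[J\cup\{i\}]$ with the layer $i$ renamed to a fixed layer outside $J$.
Then, for every negative $j\notin J$, it almost surely holds that
$$\lim_{N\to\infty}\frac{1}{N}\sum_{i\in [N]\setminus J}Y_i=\EE\bigl[Y_j\;\big|\;\Gamma[I\setminus\{j\}]\bigr]\;\mbox{.}$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lm-basic}(b), the sequence $(Y_i)_{i\in\NN\setminus J}$ is exchangeable, and so it is stationary.
By the ergodic theorem, the averages converge almost surely and in $L^1$ to a random variable $Y$,
which is a function of $\Gamma[I\setminus\{j\}]$.
Let $Z$ be a bounded Borel function of $\Gamma[J']$ for a finite set $J'\subseteq I\setminus\{j\}$.
Swapping the layers $i$ and $j$ shows that $\EE[ZY_j]=\EE[ZY_i]$ for every positive $i\notin J\cup J'$.
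Hence, $\EE[ZY_j]=\EE[ZY]$.
The graphs $\Gamma[J']$ together generate the same $\sigma$-algebra as $\Gamma[I\setminus\{j\}]$, and the lemma follows.
\end{proof}

We can now replace densities by frequencies, simultaneously at all vertices of $\Gamma$.
The following is our counterpart of the sampling step in~\cite{bib-christofides16+}.

\begin{lemma}
\label{lm-sample}
Let $j$ be a negative layer and let $\Gamma'=\Gamma[I\setminus\{j\}]$.
\begin{enumerate}
\item[(a)] Almost surely, the limit (\ref{eq-frequency}) exists for every vertex $v$ of $\Gamma'$.
           Every non-negative Borel function $f$ satisfies
           $$\EE\sum_{v\in V(\Gamma')}\;\sum_{w\in N_j(v)}f(\Gamma',v,\view(w))=
             \EE\sum_{v\in V(\Gamma')}\int f(\Gamma',v,y)\dd m_v(y)\;\mbox{.}$$
\item[(b)] Almost surely, any two vertices of $\Gamma'$ that have a common neighbor in the layer $j$
           also have a common neighbor in a positive layer.
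\end{enumerate}
\end{lemma}

\begin{proof}
An {\em address} is a triple $(J,\ell,r)$, where $J\subseteq I\setminus\{j\}$ is finite and $\ell,r\in\NN$.
It refers to the $r$-th of the vertices of $\Gamma[J]$ that appear in its $\ell$-truncation,
the root being first and the others ordered lexicographically.
There are countably many addresses and every vertex of $\Gamma'$ has one.
The counts below are understood to be zero when an address refers to no vertex.

Let $v$ be the vertex with a fixed address $(J,\ell,r)$.
The number $|N_j(v)|$ is integrable, since it is bounded by the size of a truncation of $\Gamma$.
Hence, the conditional expectation of $\sum_{w\in N_j(v)}\delta_{\view(w)}$ given $\Gamma'$ is a finite random measure $m'$ on $\Omega$.
Let $B\subseteq\Omega$ be a cylinder given by a $k$-truncation, and
let $Y_i$ be the number of vertices $w\in N_i(v)$ with $\view(w)\in B$.
The variables $Y_i$ satisfy the assumption of Lemma~\ref{lm-average} with the finite set $J\cup [k]$.
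Therefore, almost surely, the averages in (\ref{eq-frequency}) evaluated at $B$ converge to $m'(B)$ for every cylinder $B$.
Since $\Omega$ is a cylinder and every open set is a disjoint union of cylinders, the averages converge weakly to $m'$.
So, $m_v=m'$ almost surely.
By the monotone class theorem, the identity in (a) holds for the terms corresponding to $v$.
We obtain (a) by summing over all addresses, counting each vertex at the first of its addresses only.

To prove (b), fix two addresses and
let $Y_i$ indicate that the two vertices have a common neighbor in the layer $i$.
On the event that they have no common neighbor in a positive layer,
Lemma~\ref{lm-average} gives $\EE[Y_j\mid\Gamma']=0$.
This event is determined by $\Gamma'$, and so $Y_j=0$ almost surely on it.
\end{proof}

As the first consequence, the views along a tree form a Markov chain.

\begin{lemma}
\label{lm-tree}
If $T$ is a tree with the vertex set $[k]$ and the edges joining $j$ and $p(j)<j$ for $j=2,\ldots,k$, then
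$$\dd\eta^T(x_1,\ldots,x_k)=\dd\kappa_{x_{p(k)}}(x_k)\cdots\dd\kappa_{x_{p(2)}}(x_2)\dd\lambda_0(x_1)\;\mbox{.}$$
In particular, $\dd\eta(x,y)=\dd\kappa_x(y)\dd\lambda_0(x)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=1$ being the definition of $\lambda_0$.
Distinguish the vertex $1$ and assign the layer $-j$ to the vertex $j>1$.
The copies $\varphi$ of $T-k$ and the views from their vertices are determined by $\Gamma[I\setminus\{-k\}]$.
The extensions of $\varphi$ to a copy of $T$ correspond to the vertices of $N_{-k}(v)$, where $v=\varphi(p(k))$.
Since $v$ is not in a positive layer, we have $m_v=\kappa_{\view(v)}$, and
the induction step follows from Lemma~\ref{lm-sample}(a).
\end{proof}

\section{Weights and branches}
\label{sec-weights}

We now deal with the edges whose ends share a branch.
It follows from the definitions that $\eta|_S\le\pi$.
Both measures are symmetric and $\sigma$-finite.
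So, the Radon-Nikodym theorem provides a symmetric Borel function $U:\Omega^2\to [0,1]$ that vanishes outside $S$ and satisfies
\begin{equation}
\eta|_S=U\pi\;\mbox{.}
\label{eq-U}
\end{equation}
The next lemma shows that $U$ accounts for every edge that closes a cycle.

\begin{lemma}
\label{lm-edge}
If a graph $F$ is obtained from a connected graph $F'$ with the vertex set $[k]$ by adding an edge $ab$, then
$\eta^F=U(x_a,x_b)\,\eta^{F'}$.
\end{lemma}

\begin{proof}
Let $K=I\setminus\{-1\}$ and fix a bijection from $K$ to $\NN$.
For a vertex $w$ in the layer $-1$ of $\Gamma$, set $x=\view(o)$ and $y=\view(w)$, and
let $\tilde x$ and $\tilde y$ be the elements of $\Omega$ obtained from $\Gamma[K,o]$ and $\Gamma[K,w]$
by renaming the layers according to the bijection.
Let $A$ indicate that $o$ and $w$ are adjacent.
We write $\langle h\rangle$ for the expected sum of a quantity $h$ over all vertices $w$ in the layer $-1$.

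Let $g$ be a non-negative Borel function on $\Omega^2$ that vanishes outside $S$.
The identity (\ref{eq-U}) says that
\begin{equation}
\langle A\,g(x,y)\rangle=\langle U(x,y)\,g(x,y)\rangle\;\mbox{.}
\label{eq-small}
\end{equation}
Both sides involve only $\Gamma[\NN\cup\{-1\}]$.
By Lemma~\ref{lm-basic}(b), this graph has the same distribution as $\Gamma$ with the layers from $K$ renamed.
Hence, $\langle U(\tilde x,\tilde y)^2\rangle=\langle U(x,y)^2\rangle$ and
\begin{equation}
\langle A\,g(\tilde x,\tilde y)\rangle=\langle U(\tilde x,\tilde y)\,g(\tilde x,\tilde y)\rangle\;\mbox{.}
\label{eq-large}
\end{equation}
The pair $(x,y)$ is a function of $(\tilde x,\tilde y)$, and
if $(x,y)\in S$, then $(\tilde x,\tilde y)\in S$.
So, we can take $U(x,y)$ for $g(\tilde x,\tilde y)$ in (\ref{eq-large}).
Together with (\ref{eq-small}) for $g=U$, this gives
$$\langle U(\tilde x,\tilde y)\,U(x,y)\rangle=\langle A\,U(x,y)\rangle=\langle U(x,y)^2\rangle=\langle U(\tilde x,\tilde y)^2\rangle\;\mbox{.}$$
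The common value is at most $\langle A\rangle\le 1$.
Expanding the square, we conclude that
\begin{equation}
\bigl\langle(U(\tilde x,\tilde y)-U(x,y))^2\bigr\rangle=0\;\mbox{.}
\label{eq-same}
\end{equation}

By Lemma~\ref{lm-basic}(c), we may compute both $\eta^F$ and $\eta^{F'}$ with $a$ distinguished and the layer $-1$ assigned to $b$.
Let $\Phi$ be a non-negative Borel function on $\Omega^k$, and
let $\Psi$ be the sum of $\Phi(\view(\varphi(1)),\ldots,\view(\varphi(k)))$ over the copies $\varphi$ of $F'$ with $\varphi(b)=w$.
Since $F'$ is connected, the other vertices of such a copy and their views lie in the union of $\Gamma[K,o]$ and $\Gamma[K,w]$.
As $\Gamma$ is proper, the labels determine how these two graphs overlap.
Moreover, $ab$ is not an edge of $F'$.
It follows that $\Psi$ is a Borel function of $(\tilde x,\tilde y)$.
It vanishes outside $S$, because $F'$ contains a path from $a$ to $b$ with at least one inner vertex.
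By (\ref{eq-large}) and (\ref{eq-same}),
$$\int\Phi\dd\eta^F=\langle A\,\Psi\rangle=\langle U(\tilde x,\tilde y)\,\Psi\rangle=\langle U(x,y)\,\Psi\rangle
  =\int U(x_a,x_b)\,\Phi\dd\eta^{F'}\;\mbox{,}$$
which proves the lemma.
\end{proof}

We next attach a measure to each branch.
The measure $\mu$ of the graphoning will be an uncountable sum.
It is therefore essential that the parts (c) and (d) below hold for all pairs of objects, and not only for almost all of them.

\begin{lemma}
\label{lm-branch}
There exist a Borel set $\Omega_0\subseteq\Omega$ of proper graphs with $\lambda_0(\Omega_0)=1$ and
$\sigma$-finite measures $\mu_C$ on $\Omega$, indexed by the set ${\cal C}$ of all branches of the graphs from $\Omega_0$, such that
the following holds for every $x\in\Omega_0$.
\begin{enumerate}
\item[(a)] $\kappa_x(\Omega)\le 1$ and $\kappa_x(\Omega\setminus\Omega_0)=0$.
\item[(b)] $\kappa_x|_{S_x}=\sum_C U(x,\cdot)\,\mu_C$, where the sum is over the branches $C$ of $x$.
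\item[(c)] $\mu_C(S_x)=0$ for every $C\in{\cal C}$ that is not a branch of $x$.
\item[(d)] $\kappa_{x'}(S_x\setminus S_{x'})=0$ for every $x'\in\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $x=\view(o)$ almost surely has the following three properties.
\begin{enumerate}
\item[(i)] If $z$ and $z'$ are vertices of a branch $C$ of $x$,
           then $m_z$ is concentrated on $\Omega_{C,z}$, and $m_z$ and $m_{z'}$ agree on $\Omega_{C,z}\cap\Omega_{C,z'}$.
\item[(ii)] If $z$ is a vertex of a branch $C$ of $x$, then $m_z(\{y:u\in L(y)\})=0$ for every label $u\notin V(C)$.
\item[(iii)] $\kappa_x(\{y\notin S_x:u\in L(y)\})=0$ for every label $u$.
\end{enumerate}
The view from every vertex of $N_{-1}(z)$ belongs to $\Omega_{C,z}$, and
it belongs to $\Omega_{C,z'}$ exactly when the vertex is also adjacent to $z'$.
By Lemma~\ref{lm-sample}(a), the measure $m_z$ is concentrated on $\Omega_{C,z}$.
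In addition, for each cylinder $B$, both $m_z(B\cap\Omega_{C,z'})$ and $m_{z'}(B\cap\Omega_{C,z})$ equal
the conditional expectation, given $\Gamma[I\setminus\{-1\}]$,
of the number of common neighbors of $z$ and $z'$ in the layer $-1$ whose view is in $B$.
This proves (i).

Let $v$ be a vertex of $x$, possibly the root, and
let $R_v$ be the set of vertices in positive layers that can be reached from $v$ through positive layers.
Suppose that $w_1\in N_{-1}(v)$ and $w_2\in N_{-2}(v)$, and that $u\in L(\view(w_1))\cap L(\view(w_2))$.
Since $\Gamma$ is proper, $u$ is a single vertex adjacent to both $w_1$ and $w_2$.
The vertices $u$ and $v$ belong to $\Gamma[I\setminus\{-2\}]$ and have the common neighbor $w_2$.
By Lemma~\ref{lm-sample}(b), they have a common neighbor in a positive layer, and so $u\in R_v$.
Note that $m_v$ and $R_v$ are determined by $x$ and $v$.
Applying Lemma~\ref{lm-sample}(a) with $j=-2$ and then with $j=-1$, we get that almost surely
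$$(m_v\times m_v)\bigl(\{(y,y'):L(y)\cap L(y')\not\subseteq R_v\}\bigr)=0\;\mbox{.}$$
For every label $u\notin R_v$, the left side is at least the square of $m_v(\{y:u\in L(y)\})$.
This proves (ii), and it proves (iii) for the labels that do not occur in $x$.
If the label $u$ occurs in $x$ and $u\in L(\view(w))$ for $w\in N_{-1}(o)$, then $\view(w)\in S_x$.
Hence, (iii) holds for these countably many labels by Lemma~\ref{lm-sample}(a).

For a branch $C$ satisfying (i),
let $\mu_C$ be the measure concentrated on $\Omega_C=\bigcup_{z}\Omega_{C,z}$ that agrees with $m_z$ on $\Omega_{C,z}$ for every vertex $z$ of $C$.
It is $\sigma$-finite and it depends on $C$ only.
Let $z_1,z_2,\ldots$ be the Borel enumeration of the non-root vertices of $x$, and set
$$\nu_x=\sum_i m_{z_i}|_{\{y\,:\,z_1,\ldots,z_{i-1}\notin L(y)\}}\;\mbox{.}$$
If $x$ satisfies (i) and (ii), then $\nu_x$ is the sum of the measures $\mu_C$ over the branches $C$ of $x$.
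Count each vertex $w$ in the definition of $\pi$ at the first $z_i$ adjacent to it.
Lemma~\ref{lm-sample}(a) then gives $\dd\pi(x,y)=\dd\nu_x(y)\dd\lambda_0(x)$.
We compare this with Lemma~\ref{lm-tree} using (\ref{eq-U}).
For $\lambda_0$-almost every $x$, the measures $\kappa_x|_{S_x}$ and $U(x,\cdot)\,\nu_x$ agree on all cylinders, and so (b) holds.
Lemmas~\ref{lm-basic}(d) and~\ref{lm-tree} also imply that $\kappa_x(\Omega)\le 1$ for $\lambda_0$-almost every $x$.

Let $\Omega_1$ be a Borel set of measure one formed by proper graphs that satisfy (i)--(iii), (b) and $\kappa_x(\Omega)\le 1$.
(Such a set exists since every almost sure event contains a $\sigma$-compact almost sure event and $\view(o)$ depends on $\Gamma$ continuously.)
Let $\Omega_{r+1}$ be the set of all $x\in\Omega_r$ with $\kappa_x(\Omega\setminus\Omega_r)=0$.
By Lemma~\ref{lm-basic}(d),
$$\int\kappa_x(\Omega\setminus\Omega_r)\dd\lambda_0(x)=\eta(\Omega\times(\Omega\setminus\Omega_r))\le\lambda_0(\Omega\setminus\Omega_r)\;\mbox{,}$$
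and so every $\Omega_r$ has measure one.
The set $\Omega_0=\bigcap_{r\in\NN}\Omega_r$ satisfies (a) and (b).

To prove (c), let $C'$ be a branch of $x$, and suppose that $\Omega_C\cap\Omega_{C'}$ is not empty.
Then $C$ and $C'$ are different branches of a proper graph, and so they have no vertex in common.
For every $y\in\Omega_{C'}$, the set $L(y)$ contains one of the countably many vertices of $C'$.
Hence, $\mu_C(\Omega_{C'})=0$ by (ii), and (c) follows by summing over the branches $C'$ of $x$.
Similarly, $L(y)$ contains one of the countably many labels of $x$ for every $y\in S_x$,
and (d) follows from (iii) applied to $x'$.
\end{proof}

\section{The limit graphoning}
\label{sec-limit}

It remains to represent the part of $\kappa_x$ that lies outside $S_x$.
It has to be carried by a set of neighbors that is negligible from the point of view of every other point.
We achieve this with two additional coordinates.

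Let $\TT=\RR/\ZZ$ and $X=\Omega_0\times [0,1]\times\TT$, which is a standard Borel space.
For a $\sigma$-finite measure $\rho$ on $\Omega$,
let $\widehat\rho$ be the product of $\rho|_{\Omega_0}$ with the uniform measures on $[0,1]$ and $\TT$.
Fix a Borel injection $\iota:\Omega_0\times [0,1]\to [0,1]$.
Let $D$ be the set of pairs of points $(x,r,s)$ and $(y,q,t)$ of $X$ such that
$$s+t=\iota(x,r)\,\iota(y,q)\pmod 1\;\mbox{,}$$
and let $D_\xi=\{\zeta:(\xi,\zeta)\in D\}$.
For $\xi=(x,r,s)\in X$, we set $\alpha_\xi=\widehat{\kappa_x|_{S_x}}$, and
we let $\beta_\xi$ be the image of the product of $\kappa_x|_{\Omega_0\setminus S_x}$ and the uniform measure on $[0,1]$
under the map
$$(y,q)\mapsto\bigl(y,q,\iota(x,r)\,\iota(y,q)-s\bigr)\;\mbox{.}$$
The measures $\alpha_\xi$ and $\beta_\xi$ are Borel functions of $\xi$, and $\beta_\xi$ is concentrated on $D_\xi$.
By Lemma~\ref{lm-branch}(a), the projection of $\alpha_\xi+\beta_\xi$ to the first coordinate is $\kappa_x$.

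\begin{lemma}
\label{lm-thin}
Let $\xi\in X$.
The set $D_\xi$ is null with respect to $\widehat\rho$ for every $\sigma$-finite measure $\rho$ on $\Omega$, and
it is null with respect to $\beta_{\xi'}$ for every $\xi'\neq\xi$.
\end{lemma}

\begin{proof}
The first claim holds since the last coordinate of a point of $D_\xi$ is determined by the other two.
Let $\xi=(x,r,s)$ and $\xi'=(x',r',s')$.
Every point $(y,q,t)$ of $D_\xi\cap D_{\xi'}$ satisfies
$$\bigl(\iota(x,r)-\iota(x',r')\bigr)\,\iota(y,q)=s-s'\pmod 1\;\mbox{.}$$
If $(x,r)=(x',r')$, then $s\neq s'$ and there is no such point.
Otherwise, there are countably many, because $\iota$ is injective.
Since $\beta_{\xi'}$ is concentrated on $D_{\xi'}$ and vanishes on single points, the second claim follows.
\end{proof}

We define the graphoning $\GG=(X,\lambda,\mu,W)$ by setting
$$\lambda=\widehat{\lambda_0}\;\mbox{,}\qquad
  \mu=\sum_{C\in{\cal C}}\widehat{\mu_C}+\sum_{\xi\in X}\beta_\xi\;\mbox{,}$$
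and, for $\xi=(x,r,s)$ and $\zeta=(y,q,t)$,
$$W(\xi,\zeta)=\left\{\begin{array}{cl}
  U(x,y) & \mbox{if $(x,y)\in S$,}\\
  1 & \mbox{if $(x,y)\notin S$ and $(\xi,\zeta)\in D$, and}\\
  0 & \mbox{otherwise.}
  \end{array}\right.$$
The function $W$ is symmetric and Borel, and $W(\xi,\zeta)=U(x,y)$ whenever $(\xi,\zeta)\notin D$.
The measure $\mu$ vanishes on single points, since each of its summands does.

\begin{lemma}
\label{lm-kernel}
It holds that $W(\xi,\cdot)\,\mu=\alpha_\xi+\beta_\xi$ for every $\xi\in X$.
\end{lemma}

\begin{proof}
Let $\xi=(x,r,s)$.
We treat the summands of $\mu$ one at a time.
By Lemma~\ref{lm-thin}, the function $W(\xi,\cdot)$ equals $U(x,\cdot)$ almost everywhere with respect to each $\widehat{\mu_C}$.
If $C$ is not a branch of $x$, then the contribution of $\widehat{\mu_C}$ is zero by Lemma~\ref{lm-branch}(c).
The branches of $x$ together contribute $\alpha_\xi$ by Lemma~\ref{lm-branch}(b).

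Now let $\xi'\in X$.
By Lemma~\ref{lm-branch}(d), the first coordinate of $\beta_{\xi'}$-almost every point lies outside $S_x$.
So, $W(\xi,\cdot)$ equals the indicator function of $D_\xi$ almost everywhere with respect to $\beta_{\xi'}$.
The contribution of $\beta_{\xi'}$ is thus $\beta_\xi$ if $\xi'=\xi$, and it is zero otherwise by Lemma~\ref{lm-thin}.
\end{proof}

We can now complete the argument.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We start by checking that $\GG$ is a graphoning.
By Lemma~\ref{lm-kernel}, $\deg_A(\xi)=\alpha_\xi(A)+\beta_\xi(A)$.
This is a Borel function of $\xi$, and it is at most one by Lemma~\ref{lm-branch}(a).
The second condition in the definition of a graphoning asks that
the measure $\dd(\alpha_\xi+\beta_\xi)(\zeta)\dd\lambda(\xi)$ on $X^2$ is symmetric.
By Lemma~\ref{lm-tree}, its part given by $\alpha$ is the product of the symmetric measure $\eta|_S$ with uniform measures.
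Its part given by $\beta$ is obtained by choosing $(x,y)$ according to the symmetric measure $\eta|_{\Omega^2\setminus S}$,
choosing $r$, $q$ and $s$ uniformly, and setting $t=\iota(x,r)\,\iota(y,q)-s$.
For fixed $x$, $y$, $r$ and $q$, the pairs $(s,t)$ and $(t,s)$ have the same distribution.
Hence, this part is also symmetric.

Let $F$ be a connected graph with the vertex set $[k]$ such that every $j>1$ has a neighbor $p(j)<j$, and
let $T$ be the spanning tree formed by the edges joining $j$ and $p(j)$.
Define a measure $\theta$ on $X^k$ by drawing $\xi_1$ from $\lambda$ and then, for $j=2,\ldots,k$,
drawing $\xi_j$ from the sub-probability measure $\alpha_{\xi_{p(j)}}+\beta_{\xi_{p(j)}}$.
Lemma~\ref{lm-kernel} turns (\ref{eq-density}) into
$$t(F,\GG)=\int\prod_{ab\in E(F)\setminus E(T)}W(\xi_a,\xi_b)\dd\theta\;\mbox{.}$$
The points $\xi_1,\ldots,\xi_k$ are distinct $\theta$-almost everywhere, since their second coordinates are independent and uniform.
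If $ab\in E(F)\setminus E(T)$ and $a<b$, then $a\neq p(b)$, and
Lemma~\ref{lm-thin} implies that $\xi_b\notin D_{\xi_a}$ almost everywhere.
So, we can replace $W(\xi_a,\xi_b)$ by $U(x_a,x_b)$, where $x_j$ is the first coordinate of $\xi_j$.
By Lemma~\ref{lm-tree}, the projection of $\theta$ to the first coordinates is $\eta^T$.
Applying Lemma~\ref{lm-edge} once for each edge outside $T$ and then Lemma~\ref{lm-basic}(c), we obtain
$$t(F,\GG)=\int\prod_{ab\in E(F)\setminus E(T)}U(x_a,x_b)\dd\eta^T=\eta^F(\Omega^k)=\lim_{n\to\infty}t(F,G_n,d_n)\;\mbox{.}$$
Hence, $\GG$ is a limit of the sequence.

Finally, suppose that $t(C_4,G_n,d_n)$ tends to zero.
Let $\tau_i\in [-1,1]$ be the eigenvalues of the adjacency matrix of $G_n$ divided by $d_n$.
We have
$$t(C_\ell,G_n,d_n)=\frac{d_n}{|V(G_n)|}\sum_i\tau_i^\ell\qquad\mbox{and}\qquad\frac{d_n}{|V(G_n)|}\sum_i\tau_i^2\le 1\;\mbox{.}$$
The Cauchy-Schwarz inequality gives $t(C_\ell,G_n,d_n)\le t(C_4,G_n,d_n)^{1/2}$ for every $\ell\ge 3$.
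The expected number of cycles of length $\ell$ in $\Gamma_n$ that pass through the root and
visit a prescribed sequence of layers is at most $t(C_\ell,G_n,d_n)$.
By (\ref{eq-limit}), the root of $\Gamma$ almost surely lies in no cycle.
An edge $ow$ with $w\in N_{-1}(o)$ and $(\view(o),\view(w))\in S$ would lie in a cycle, and so $\eta(S)=0$.
We can therefore choose $U=0$ in (\ref{eq-U}), and the resulting function $W$ is $\{0,1\}$-valued.
\end{proof}

\end{document}
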